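# A short proof of the classification of real spaces with the 2-summing property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias, Figiel, Johnson and Schechtman proved that $\mathbb R$ and $\ell_\infty^2$ are the only real Banach spaces on which every operator into a Hilbert space has 2-summing norm equal to its norm. We derive this from the definition, using one quadratic inequality on the cube and elementary convexity in dimensions two and three. Only operators into $\ell_2^2$ are needed, which answers a question of those authors for real scalars. We also include a short proof, by a known dimension count, that the subspaces of complex $\ell_\infty^3$ and their duals have the property.

## 0. Introduction

By Grothendieck's theorem, operators from $C(K)$ and $L_1$ into Hilbert space are 2-summing. Their 2-summing norms can, however, exceed their operator norms. A Banach space $X$ is said to have the *2-summing property* when this never happens, that is, when $\pi_2(T)=\|T\|$ for all $T:X\to\ell_2$. Interest in the condition comes partly from Paulsen's work on operator space structures [P] and from the equivalent property (P) of Bagchi and Misra [BM].

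The main theorem of Arias, Figiel, Johnson and Schechtman [AFJS, Theorem 3.3] says that *the only nonzero real spaces with the 2-summing property are, up to isometry, $\mathbb R$ and $\ell_\infty^2$.* Their proof first shows that such a space is finite dimensional, by Dvoretzky's theorem, and that it has maximal distance to Hilbert space. John's decomposition for two homothetic ellipsoids and an identity of Milman and Wolfson then produce a hexagonal section in dimension at least three. Pietsch's factorization theorem rules this section out. Dimension two is settled by the Davis–Johnson description of maximal distance planes. Maximal distance spaces are now better understood [GK], but we know of no other proof of the classification.

The proof given here uses none of these tools. Sections 1 and 2 contain the definitions and some easy facts, and section 3 contains the argument. We test the 2-summing inequality on the two vectors
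$$x+y+tz,\qquad \sqrt{1+t}\,(x-y)$$
and let $t\to0$. This shows that every two dimensional subspace of $X^*$ has a parallelogram as its unit ball. A few lines of geometry then give $\dim X^*\le2$. All dimensions, including infinite ones, are treated together.

The hypothesis is used only for operators into $\ell_2^2$. In [AFJS, section 2] it is left open, even for real scalars, whether this weaker hypothesis implies the 2-summing property. Theorem 3.4 shows that it does in the real case. The closest precursors of our argument are [AFJS, Proposition 3.1 and Corollary 3.2], which concern operators into $\ell_2^2$ attaining their norm in three directions. Our Proposition 3.1 draws a conclusion from only two directions, and two can always be arranged.

Section 4 recovers the complex examples in [AFJS, Theorem 4.2 and Proposition 4.4]. No new idea is claimed there. The dimension count is the one behind the rank bound for extreme correlation matrices [CV], [LT] and the rank one decompositions in [HZ]. Ray [R] applied that bound to the 2-summing property of $\ell_\infty^3$. See [GMMR] for a stronger property of this space and of its two dimensional subspaces.

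## 1. Preliminaries

Operators are bounded and linear, and $\operatorname{Ball}(X)$ is the closed unit ball of $X$. The norm of $\ell_2^2$ is written $|\cdot|$. For an operator $T$ from $X$ into a Hilbert space, $\pi_2(T)$ is the least constant for which
$$\sum_{i=1}^n\|Tx_i\|^2\le\pi_2(T)^2\sup_{f\in \operatorname{Ball}(X^*)}\sum_{i=1}^n|f(x_i)|^2 \tag{1.1}$$
holds for all finite sequences in $X$. Taking $n=1$ shows that $\|T\|\le\pi_2(T)$. As in [AFJS], $X$ has the *2-dimensional 2-summing property* if $\pi_2(T)=\|T\|$ for all $T:X\to\ell_2^2$.

We need the familiar fact that a smallest centered ellipse around a plane set touches it in two directions. It is the simplest instance of John's contact point argument [J], and we include the proof.

**Lemma 1.1.** *Let $C$ be a compact set which spans real $\ell_2^2$. There is an invertible linear map $S$ such that $S(C)$ lies in the unit disk and contains two linearly independent unit vectors.*

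**Proof:** The linear maps sending $C$ into the disk form a compact set. Choose $S$ among them with $|\det S|$ maximal; then $S$ is invertible. If the conclusion fails, we may assume after a rotation that every unit vector of $S(C)$ lies on the first axis. For $R=\operatorname{diag}(\sqrt{1-\epsilon},\sqrt{1+2\epsilon})$ and $c\in S(C)$ we have
$$|Rc|^2=|c|^2+\epsilon(2c_2^2-c_1^2).$$
This is at most $1$ when $2c_2^2\le c_1^2$. The compact set $\{c\in S(C):2c_2^2\ge c_1^2\}$ contains no unit vector, so $|Rc|\le1$ there too if $\epsilon>0$ is small. Thus $RS$ sends $C$ into the disk. But $\det R>1$ for $0<\epsilon<1/2$, contrary to the choice of $S$. ∎

## 2. General results

The two facts in this section hold for either scalar field and appear in [AFJS]. The first is needed only in section 4.

**Proposition 2.1.** *If a finite dimensional space $X$ has the 2-summing property, so does $X^*$.*

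**Proof:** The supremum in (1.1) equals $\|u\|^2$, where $u:\ell_2^n\to X$ sends $e_i$ to $x_i$. So the property says that the Hilbert–Schmidt norm of $Tu$ is at most $\|T\|\|u\|$ for all $u:\ell_2^n\to X$ and $T:X\to\ell_2^m$. Taking transposes turns this into the same statement for $X^*$. ∎

**Example 2.2.** *The scalar field and $\ell_\infty^2$ have the 2-summing property.*

**Proof:** For the scalar field this is immediate from (1.1). Let $T$ be defined on $\ell_\infty^2$, and put $p=Te_1$, $q=Te_2$. If the supremum in (1.1) is at most $1$ for the vectors $x_i=(\alpha_i,\beta_i)$, then $\sum|\alpha_i|^2\le1$ and $\sum|\beta_i|^2\le1$. By the Cauchy–Schwarz inequality,
$$\sum_i\|\alpha_ip+\beta_iq\|^2\le\|p\|^2+\|q\|^2+2|\langle p,q\rangle|=\max_{|\theta|=1}\|p+\theta q\|^2\le\|T\|^2.\qquad∎$$

## 3. The real case

All spaces in this section are real.

**Proposition 3.1.** *Let $X$ have the 2-dimensional 2-summing property. Let $T:X\to\ell_2^2$ have norm at most one, and let $C$ be the closure of $T(\operatorname{Ball}(X))$. If $C$ contains linearly independent unit vectors $a$ and $b$, then $C=\operatorname{conv}\{\pm a,\pm b\}$.*

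**Proof:** For $t>0$ and $\alpha,\beta,\gamma\in[-1,1]$,
$$(\alpha+\beta+t\gamma)^2+(1+t)(\alpha-\beta)^2\le(2+t)^2. \tag{3.1}$$
Indeed, the left side is convex, so it suffices to check the vertices of the cube. At a vertex with $\alpha=\beta$ it equals $(2\pm t)^2$. At a vertex with $\alpha=-\beta$ it equals $t^2+4(1+t)=(2+t)^2$.

Given $x,y,z\in\operatorname{Ball}(X)$, apply (1.1) to the two vectors $x+y+tz$ and $\sqrt{1+t}\,(x-y)$. Since $\pi_2(T)\le1$, inequality (3.1) with $(\alpha,\beta,\gamma)=(f(x),f(y),f(z))$ gives
$$|Tx+Ty+tTz|^2+(1+t)|Tx-Ty|^2\le(2+t)^2.$$
By continuity, for every $c\in C$,
$$|a+b+tc|^2+(1+t)|a-b|^2\le(2+t)^2.$$
At $t=0$ both sides equal $4$. Subtracting $4$, dividing by $t$ and letting $t\to0$, we obtain
$$2\langle a+b,c\rangle\le4-|a-b|^2=|a+b|^2. \tag{3.2}$$

The vectors $a+b$ and $a-b$ are nonzero and orthogonal. Write
$$c=\lambda\,\frac{a+b}2+\mu\,\frac{a-b}2.$$
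Then (3.2) says that $\lambda\le1$. Since $C$ is symmetric, we may change the signs of $b$ and $c$ in (3.2), and so $|\lambda|\le1$ and $|\mu|\le1$. These conditions describe the rectangle with vertices $\pm a,\pm b$. Hence $C$ is contained in this rectangle. The reverse inclusion holds because $C$ is convex and symmetric. ∎

**Remark.** Inequality (3.2) can be written as $\langle a,c\rangle+\langle b,c\rangle-\langle a,b\rangle\le1$, which is Bell's inequality [B] for the correlations of three random signs. Quadratic forms with the same off-diagonal pattern as (3.1) also occur in [GMMR], in the study of extreme positive contractions from real $\ell_\infty^3$ to $\ell_1^3$.

**Corollary 3.2.** *If $X$ has the 2-dimensional 2-summing property, then every two dimensional subspace of $X^*$ is isometric to $\ell_\infty^2$.*

**Proof:** Let $f_1,f_2$ be a basis of such a subspace $F$. The operator $T_0x=(f_1(x),f_2(x))$ maps $X$ onto $\ell_2^2$. Apply Lemma 1.1 to the closure of $T_0(\operatorname{Ball}(X))$ and put $T=ST_0$. Then $T$ satisfies the hypotheses of Proposition 3.1, and $T^*$ maps $\ell_2^2$ onto $F$. For every $h\in\ell_2^2$,
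$$\|T^*h\|=\max_{c\in C}\,\langle h,c\rangle=\max\{|\langle h,a\rangle|,|\langle h,b\rangle|\}.$$
So $T^*h\mapsto(\langle h,a\rangle,\langle h,b\rangle)$ is an isometry of $F$ onto $\ell_\infty^2$. ∎

The next statement is a special case of the theorem of Auerbach, Mazur and Ulam [AMU] on spaces whose two dimensional subspaces are mutually isometric. This case has a direct proof.

**Proposition 3.3.** *If every two dimensional subspace of a normed space $Y$ is isometric to $\ell_\infty^2$, then $\dim Y\le2$.*

**Proof:** Otherwise, by passing to a subspace, we may assume that $\dim Y=3$. Put $B=\operatorname{Ball}(Y)$. The hypothesis gives:

$(*)$ *For every two dimensional subspace $E$, distinct extreme points of $B\cap E$ are at distance $2$.*

Any two distinct extreme points of $B$ lie in such a section and are extreme in it, so they are at distance $2$. The compact convex set $B$ therefore has finitely many extreme points, and is a polytope.

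Let $y,x,z$ be three consecutive vertices of a two dimensional face of $B$. They are affinely independent and lie in a plane missing the origin, so they are linearly independent. Put
$$p=\frac{x+y}2,\qquad q=\frac{x+z}2,\qquad E=\operatorname{span}\{p,q\}.$$
Since $x\notin E$, the plane $E$ meets the edge $[x,y]$ only at $p$. If $p$ is the midpoint of two points of $B\cap E$, both lie on that edge, and so both equal $p$. Hence $p$ is an extreme point of $B\cap E$, and likewise so is $q$. But
$$0<\|p-q\|=\tfrac12\|y-z\|\le1,$$
contrary to $(*)$. ∎

The classification now follows.

**Theorem 3.4.** *For a nonzero real Banach space $X$ the following are equivalent:*

(a) *$X$ has the 2-summing property.*

(b) *$X$ has the 2-dimensional 2-summing property.*

(c) *$X$ is isometric to $\mathbb R$ or to $\ell_\infty^2$.*

**Proof:** Clearly (a) implies (b), and (c) implies (a) by Example 2.2. Assume (b). By Corollary 3.2 and Proposition 3.3, $\dim X^*\le2$, so $\dim X\le2$. If $\dim X=1$, then $X$ is isometric to $\mathbb R$. If $\dim X=2$, then $X^*$ is isometric to $\ell_\infty^2$ by Corollary 3.2. Hence $X$ is isometric to $\ell_1^2$, which the map $(\alpha,\beta)\mapsto(\alpha+\beta,\alpha-\beta)$ carries isometrically onto $\ell_\infty^2$. ∎

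## 4. The complex case

The scalars are now complex. The dimension count credited in the introduction lets us merge two vectors into one without leaving their span. This treats $\ell_\infty^3$ and its subspaces simultaneously.

**Lemma 4.1.** *Let $x,y\in\mathbb C^3$, and let $T$ be a linear map from $\operatorname{span}\{x,y\}$ into a Hilbert space. There is $z\in\operatorname{span}\{x,y\}$ such that*
$$|z(j)|^2=|x(j)|^2+|y(j)|^2\quad(j=1,2,3),\qquad \|Tz\|^2\ge\|Tx\|^2+\|Ty\|^2.$$

**Proof:** If $x=\alpha e$ and $y=\beta e$ for some vector $e$, take $z=(|\alpha|^2+|\beta|^2)^{1/2}e$. Otherwise the $3\times2$ matrix $V$ with columns $x,y$ is injective. Put $G=(TV)^*(TV)$.

The Hermitian $2\times2$ matrices form a real space of dimension four. So there is a nonzero Hermitian $H$ for which the three diagonal entries of $VHV^*$ vanish. Changing its sign if necessary, we may assume that $\operatorname{tr}(GH)\ge0$.

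If $H$ were positive semidefinite, the vanishing diagonal would force $VHV^*=0$, and hence $H=0$. We can therefore multiply $H$ by a positive number so that its least eigenvalue is $-1$. Then $I+H=\xi\xi^*$ for some $\xi\in\mathbb C^2$.

Let $z=V\xi$. The matrix $zz^*=VV^*+VHV^*$ has the same diagonal as $VV^*$, which is the first assertion. Also
$$\|Tz\|^2=\operatorname{tr}\big(G(I+H)\big)\ge\operatorname{tr}G=\|Tx\|^2+\|Ty\|^2.\qquad∎$$

**Theorem 4.2.** *Every subspace of complex $\ell_\infty^3$ has the 2-summing property, and so does its dual. In particular, $\ell_\infty^3$ and $\ell_1^3$ have the property.*

**Proof:** Let $X\subset\ell_\infty^3$, $T:X\to\ell_2$ and $x_1,\dots,x_n\in X$. Applying Lemma 4.1 $n-1$ times gives $z\in X$ with
$$\sum_i\|Tx_i\|^2\le\|Tz\|^2\le\|T\|^2\|z\|_\infty^2=\|T\|^2\max_j\sum_i|x_i(j)|^2.$$
The coordinate functionals belong to $\operatorname{Ball}(X^*)$, so $\pi_2(T)\le\|T\|$ by (1.1). Proposition 2.1 gives the assertion about $X^*$. ∎
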